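\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Bc{{\mathcal B}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Vc{{\mathcal V}}

\begin{document}

\title[Hyperinvariant subspaces by subharmonicity]
{Hyperinvariant subspaces for $L^\infty([0,1])$--circular operators by subharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Dykema's theorem that $L^\infty([0,1])$--circular operators with
suitably triangular covariance have nontrivial hyperinvariant subspaces.
The original proof depends on \'Sniady's formula for the $*$--moments of the quasinilpotent
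DT--operator.
We use instead the maximum principle, which allows us to discard all of the operator except
for one block superdiagonal.
The only distribution that has to be computed is the quarter--circle law.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace of a Hilbert space $\Hc$ is \emph{hyperinvariant} for $b\in\Bc(\Hc)$ if every
bounded operator commuting with $b$ maps it into itself, and it is \emph{nontrivial} if it differs
from $\{0\}$ and $\Hc$.
Haagerup and Schultz~\cite{HS2} found such subspaces for every element of a II$_1$--factor whose
Brown measure is not a point mass.
Their theorem does not reach quasinilpotent operators, and recent preprints~\cite{OA,MT} exhibit
a nonzero quasinilpotent operator that has no nontrivial hyperinvariant subspace.

On the positive side, Dykema and Haagerup~\cite{DH2} constructed nontrivial hyperinvariant subspaces
for the quasinilpotent DT--operator $T$, the limit of strictly upper triangular Gaussian matrices.
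Dykema~\cite{D} then treated the $L^\infty([0,1])$--circular operators $z_\eta$, for which
the variances of the entries are prescribed by a measure $\eta$ on $[0,1]^2$.
His main theorem~\cite[Thm.~5.8]{D} gives a nontrivial hyperinvariant subspace when, for instance,
$\eta$ is carried by the upper triangle, has constant positive density on a small triangle
along the diagonal, and has bounded density near the corner $(1,1)$.

Dykema's argument, which adapts a method of Foia\c s, Jung, Ko and Pearcy~\cite{FJKP}, opposes
two estimates for $z_\eta^n$.
One is an easy upper bound near the corner.
The other, where the difficulty lies, is a lower bound for singular numbers.
It is obtained by identifying a compression of $z_\eta$ with a multiple of $T$
\cite[Appendix]{DH2}, and then using the injectivity of $T$~\cite{DH1} and \'Sniady's formula
\begin{equation}\label{eq:Sniady}
\tau\big(((T^*)^nT^n)^k\big)=\frac{k^{nk}}{(nk+1)!}\qquad(n,k\ge1).
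\end{equation}
This formula is a substantial theorem, whether one follows the combinatorial proof in~\cite{Sn}
or the analytic proof of Aagaard and Haagerup~\cite{AH}.
We know of no earlier proof of Dykema's theorem that avoids it, even for $T$ itself.

In this note we prove the theorem in its full generality (Theorem~\ref{thm:main}), using
neither~\eqref{eq:Sniady} nor any other result on DT--operators.
To estimate the $n$th power, we cut the relevant compression of $z_\eta$ into $2n\times2n$ blocks
and multiply every block off the first superdiagonal by $\lambda$.
For $|\lambda|=1$ the $*$--distribution is unchanged, while for $\lambda=0$ we get a weighted shift.
By the maximum principle it is enough to estimate the $n$th power of this shift,
and that is done by multiplying the determinants of its weights.
Apart from elementary facts about von Neumann algebras, the proof quotes only the multiplicativity
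of the Fuglede--Kadison determinant.

The new step is this reduction to a shift, in Lemma~\ref{lem:lower}.
The plan of opposing two rates of decay and the upper bound in Lemma~\ref{lem:upper}
come from~\cite{D}, and subspaces defined by the decay of orbits appear in~\cite{DH2} and~\cite{HS2}.
Subharmonicity of the logarithm of the determinant is due to Brown~\cite{Br}, and our use of it
is in the spirit of Arveson's Jensen inequality~\cite{Ar}.
It has also been combined with distribution--preserving rotations in~\cite{CKMYZ},
to study eigenvalues of polynomials in GUE matrices.

The note is arranged as follows.
In~\S\ref{sec:crit}, we give a criterion for an element of a tracial von Neumann algebra
to have a nontrivial hyperinvariant subspace.
In~\S\ref{sec:circ}, we recall the definition of $z_\eta$ and bound its powers from above.
In~\S\ref{sec:main}, we prove the lower bound and the theorem, and observe that
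the constant density may be replaced by any density lying between two positive constants.

\section{A criterion for hyperinvariant subspaces}\label{sec:crit}

Throughout, $\Mc\subseteq\Bc(\Hc)$ is a von Neumann algebra with a normal, faithful, tracial
state $\tau$; nothing is assumed about the representation.
For $x\in\Mc$, put
\[
\|x\|_2=\tau(x^*x)^{1/2},\qquad L(x)=\tau\big(\log(1+x^*x)\big).
\]
By polynomial approximation, $L(x)$ depends only on the moments of $x^*x$.
In particular, $L(x^*)=L(x)$.
The next proposition takes the place of~\cite[Thm.~3.1]{D}.

\begin{prop}\label{prop:crit}
Let $b\in\Mc$, let $p,q\in\Mc$ be nonzero projections and let $\gamma_n>0$, $(n\ge1)$.
Assume that, for some $K\ge1$ and $\delta>0$,
\begin{enumerate}
\item[(a)] $\|\gamma_nqb^n\|_2\to0$ as $n\to\infty$;
\item[(b)] $\|\gamma_npb^np\|_2^2\le K^n$ for all $n$;
\item[(c)] $L(\gamma_npb^np)\ge\delta n$ for all $n$.
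\end{enumerate}
Then $b$ has a nontrivial hyperinvariant subspace.
\end{prop}

\begin{proof}
Put $y_n=\gamma_n(b^*)^n$ and consider the linear space
\[
\Vc=\{\xi\in\Hc\mid\|y_n\xi\|\to0\}.
\]
If $S$ commutes with $b$, then $S^*\Vc\subseteq\Vc$.
So $\Vc^\perp$ is hyperinvariant for $b$, and we must show that $\Vc$ is neither zero nor dense.

Being normal, $\tau$ has the form $\sum_k\langle\,\cdot\,\xi_k,\xi_k\rangle$ with $\xi_k\in\Hc$.
Some $q\xi_k$ is nonzero, and $\|y_nq\xi_k\|\le\|y_nq\|_2\to0$ by~(a).
Thus $\Vc\ne\{0\}$.

Suppose $\Vc$ is dense, and let $P_n$ be the spectral projection of $y_n^*y_n$ for $(1,\infty)$.
Since $\|P_n\xi\|\le\|y_n\xi\|$, the projections $P_n$ tend to zero pointwise on $\Vc$, hence strongly.
Therefore $\tau(P_n)\to0$.
Let $Q_n$ be the projection onto $\ker(P_np)^\perp$.
It is equivalent to the range projection of $P_np$, so $\tau(Q_n)\le\tau(P_n)$.
Moreover, with $x_n=py_np$, the operator
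\[
x_n(1-Q_n)=py_n(1-P_n)p(1-Q_n)
\]
is a contraction.
For $s\ge0$ we have both $\log(1+s)\le s$ and $\log(1+s)\le n\log K+K^{-n}s$.
Using these inequalities and then~(b), we get
\begin{align*}
L(x_n)&=\tau\big((1-Q_n)\log(1+x_n^*x_n)\big)+\tau\big(Q_n\log(1+x_n^*x_n)\big)\\
&\le\|x_n(1-Q_n)\|_2^2+n\tau(Q_n)\log K+K^{-n}\|x_n\|_2^2\\
&\le2+n\tau(P_n)\log K=o(n).
\end{align*}
As $x_n^*=\gamma_npb^np$, this contradicts~(c).
\end{proof}

Condition~(c) will be checked by means of the following known fact.
We include the usual computation; compare~\cite{Br} and Larsen's lemma~\cite[Lemma~2.8]{HS1}.

\begin{lemma}\label{lem:sub}
If $F$ is a polynomial in one complex variable with coefficients in $\Mc$, then
$L(F(0))\le\max_{|\lambda|=1}L(F(\lambda))$.
\end{lemma}

\begin{proof}
For a smooth family $A$ of positive invertible elements, the power series of the logarithm
and the trace property give $d\,\tau(\log A)=\tau(A^{-1}dA)$.
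With $G=(1+F^*F)^{-1}$, we thus have $\partial_\lambda L(F)=\tau(GF^*F')$.
Since $\partial_{\bar\lambda}G=-G(F')^*FG$,
\begin{align*}
\partial_{\bar\lambda}\partial_\lambda L(F)
&=\tau\big(G(F')^*(1-FGF^*)F'\big)\\
&=\tau\big(G(F')^*(1+FF^*)^{-1}F'\big)\ge0.
\end{align*}
So $L\circ F$ is subharmonic, and the maximum principle applies.
\end{proof}

\section{$L^\infty([0,1])$--circular operators}\label{sec:circ}

From now on, $\Mc$ contains $\Dc=L^\infty([0,1])$ as a unital von Neumann subalgebra on which
$\tau$ is the Lebesgue integral, and $\Ec:\Mc\to\Dc$ is the $\tau$--preserving conditional expectation.
Let $\eta$ be a finite, positive Borel measure on $[0,1]^2$ whose two marginals have bounded densities.
It determines positive maps $\alpha,\beta:\Dc\to\Dc$ by
\begin{equation}\label{eq:ab}
\tau(\alpha(f)g)=\int f(s)g(t)\,d\eta(s,t)=\tau(f\beta(g))\qquad(f,g\in\Dc).
\end{equation}
Here is the definition from~\cite{D}, with Speicher's notion of a $\Dc$--Gaussian
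distribution~\cite{Sp} written out in terms of moments.

\begin{defi}\label{def:z}
An element $z=z_\eta\in\Mc$ is \emph{$\Dc$--circular with measure $\eta$} if
\[
\Ec(z^*fz)=\alpha(f),\qquad\Ec(zfz^*)=\beta(f),\qquad\Ec(zfz)=\Ec(z^*fz^*)=0
\]
for all $f\in\Dc$, and if the following rule holds.
When each of $x_1,\ldots,x_k$ has the form $fzg$ or $fz^*g$ with $f,g\in\Dc$,
the expectation $\Ec(x_1\cdots x_k)$ is a sum with one term for each noncrossing pairing of the
factors (so it is zero for odd $k$).
To compute a term, take two adjacent factors that are paired, replace their product by its
expectation, absorb this element of $\Dc$ into a neighboring factor, and repeat
until no pair is left.
\end{defi}

We write $\chi_A\in\Dc$ for the indicator function of $A\subseteq[0,1]$.
For an interval $J=[u,v]\subseteq[0,1]$ of length $|J|>0$, let $m_J$ be planar Lebesgue measure
on the triangle $\{(s,t)\mid u\le s\le t\le v\}$.
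The following estimate is essentially that of~\cite[Lemma~5.6]{D}.

\begin{lemma}\label{lem:upper}
Let $J=[u,v]$.
Suppose that $\eta$ vanishes on $[u,1]\times[0,u]$ and on $[v,1]\times[0,v]$, and that
$\eta\le Cm_J$ on $J\times J$.
Then for all $n\ge1$,
\[
\chi_Jz^n\chi_J=(\chi_Jz\chi_J)^n\qquad\text{and}\qquad
\|\chi_Jz^n\chi_J\|_2^2\le\Big(\frac{eC|J|}n\Big)^n.
\]
If $v=1$, then also $\chi_Jz^n=\chi_Jz^n\chi_J$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ab}, $\|\chi_Az\chi_B\|_2^2=\tau(\alpha(\chi_A)\chi_B)=\eta(A\times B)$.
Hence $z$ is block upper triangular with respect to $\chi_{[0,u]},\chi_J,\chi_{[v,1]}$,
which gives both identities.

Let $y=\chi_Jz\chi_J$, $g_0=\chi_J$ and $g_n=\Ec((y^*)^ny^n)$.
Only the completely nested pairing contributes to $g_n$, so $g_n=\chi_J\alpha(g_{n-1})$.
By~\eqref{eq:ab}, $g_n(t)\le C\int_u^tg_{n-1}(s)\,ds$ for almost every $t\in J$, and induction gives
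$g_n(t)\le C^n(t-u)^n/n!$ there.
Thus $\|y^n\|_2^2=\tau(g_n)\le(C|J|)^n/n!$, and $n!\ge(n/e)^n$ finishes the proof.
\end{proof}

\section{Hyperinvariant subspaces for the operators $z_\eta$}\label{sec:main}

In a von Neumann algebra with a normal, faithful, tracial state, the Fuglede--Kadison determinant is
$\Delta(x)=\exp\int\log s\,d\mu_{|x|}(s)$, where $\mu_{|x|}$ is the distribution of $|x|$.
It satisfies $\Delta(xy)=\Delta(x)\Delta(y)$ for all $x$ and $y$, invertible or not;
see~\cite{FK} or~\cite[Prop.~2.5]{HS1}.
We also recall two integrals for the quarter--circle law
$d\mu(s)=\frac1\pi\sqrt{4-s^2}\,ds$ on $[0,2]$:
\begin{equation}\label{eq:qc}
\int s^{2k}\,d\mu(s)=\frac1{k+1}\binom{2k}k,\qquad\int\log s\,d\mu(s)=-\frac12.
\end{equation}
The first is the Catalan number, which counts the noncrossing pairings of $2k$ points.

\begin{lemma}\label{lem:lower}
Suppose that $\eta=rm_J$ on $J\times J$, where $r>0$, and let $y=\chi_Jz\chi_J$.
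Then for all $n\ge1$ and $\gamma>0$,
\begin{equation}\label{eq:lower}
L(\gamma y^n)\ge\frac{|J|}2\log\bigg(\gamma^2\Big(\frac{r|J|}{2en}\Big)^n\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Divide $J$ into $2n$ intervals of length $h=|J|/(2n)$, and let $p_1,\ldots,p_{2n}$ be their indicator
functions, from left to right.
Then $y$ is the sum of the blocks $z_{ij}=p_izp_j$.
Put
\[
w_j=z_{j,j+1},\qquad w=w_1+\cdots+w_{2n-1}.
\]

We first replace $y$ by $w$.
Since $\Dc$ is commutative, for $f\in\Dc$ the elements
\[
\Ec(z_{ij}fz_{kl}^*)=p_i\beta(p_jfp_l)p_k,\qquad
\Ec(z_{ij}^*fz_{kl})=p_j\alpha(p_ifp_k)p_l
\]
vanish unless $(i,j)=(k,l)$.
So in the rule of Definition~\ref{def:z}, a block can be paired only with its own adjoint.
A word in the blocks and their adjoints therefore has trace zero unless each letter $z_{ij}$ occurs
as often as $z_{ij}^*$.
It follows that multiplying the blocks by scalars of modulus one changes the trace of no word.
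In particular, $w+\lambda(y-w)$ has the same $*$--moments as $y$ whenever $|\lambda|=1$.
Lemma~\ref{lem:sub}, applied to $F(\lambda)=\gamma(w+\lambda(y-w))^n$, gives
\begin{equation}\label{eq:shift}
L(\gamma y^n)\ge L(\gamma w^n).
\end{equation}

Next, we find the determinants of the weights $w_j$.
From~\eqref{eq:ab},
\[
\Ec(w_j^*w_j)=rh\,p_{j+1},\qquad\Ec(w_jw_j^*)=rh\,p_j,
\]
so every noncrossing pairing contributes $(rh)^kp_{j+1}$ to $\Ec((w_j^*w_j)^k)$.
By~\eqref{eq:qc}, $(rh)^{-1/2}|w_j|$ has the quarter--circle law in
$(p_{j+1}\Mc p_{j+1},h^{-1}\tau)$.
This law has no atom at $0$, so the polar part of $w_j$ has initial projection $p_{j+1}$.
Its final projection lies under $p_j$ and has trace $h$, so it equals $p_j$.
Thus there are partial isometries $U_j\in\Mc$ with $U_j^*U_j=p_1$ and $U_jU_j^*=p_j$, $(1\le j\le2n)$.
Let $\tilde w_j=U_j^*w_jU_{j+1}$.
Taking determinants in $(p_1\Mc p_1,h^{-1}\tau)$, we get from~\eqref{eq:qc} that
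\[
\Delta(\tilde w_j)^2=rh/e.
\]

Finally,
\[
w^n=\sum_{j=1}^nw_j\cdots w_{j+n-1}=\sum_{j=1}^nU_j\,\tilde w_j\cdots\tilde w_{j+n-1}\,U_{j+n}^*.
\]
The $j$th summand lies in $p_j\Mc p_{j+n}$, so the summands have mutually orthogonal ranges
and mutually orthogonal supports.
Using $\log(1+s)\ge\log s$ and the multiplicativity of $\Delta$, we obtain
\begin{align*}
L(\gamma w^n)&=\sum_{j=1}^nL(\gamma\tilde w_j\cdots\tilde w_{j+n-1})\\
&\ge\sum_{j=1}^nh\log\big(\gamma^2\Delta(\tilde w_j\cdots\tilde w_{j+n-1})^2\big)
=nh\log\big(\gamma^2(rh/e)^n\big).
\end{align*}
Together with~\eqref{eq:shift}, this is~\eqref{eq:lower}.
\end{proof}

\begin{thm}[Dykema]\label{thm:main}
Let $z$ be $\Dc$--circular with measure $\eta$.
Assume there are $0\le a<1$, $0\le c<d\le1$ and $r,R\in(0,\infty)$ such that
\begin{enumerate}
\item[(i)] $\eta\le Rm_{[a,1]}$ on $\{(s,t)\mid a\le s\le t\le1\}$;
\item[(ii)] $\eta=rm_{[c,d]}$ on $\{(s,t)\mid c\le s\le t\le d\}$;
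\item[(iii)] $\eta$ vanishes on the rectangles
\[
[c,1]\times[0,c],\qquad[d,1]\times[c,d],\qquad[a,1]\times[0,a]
\]
and on the triangles $\{(s,t)\mid c\le t\le s\le d\}$ and $\{(s,t)\mid a\le t\le s\le1\}$.
\end{enumerate}
Then $z$ has a nontrivial hyperinvariant subspace.
\end{thm}

\begin{proof}
Let $\ell=d-c$, choose $u\in[a,1)$ with $2e^3R(1-u)<r\ell$, and put
\[
p=\chi_{[c,d]},\qquad q=\chi_{[u,1]},\qquad\gamma_n=\Big(\frac{2e^2n}{r\ell}\Big)^{n/2}.
\]
By~(iii), $\eta$ vanishes on $[x,1]\times[0,x]$ for $x\in\{c,d,u,1\}$, and on the parts of
$[c,d]^2$ and $[u,1]^2$ where $t\le s$.
So Lemma~\ref{lem:upper} applies to $[u,1]$ with $C=R$ and to $[c,d]$ with $C=r$.
It yields $pz^np=(pzp)^n$ and
\[
\|\gamma_nqz^n\|_2^2\le\Big(\frac{2e^3R(1-u)}{r\ell}\Big)^n\to0,
\qquad\|\gamma_npz^np\|_2^2\le(2e^3)^n.
\]
Lemma~\ref{lem:lower} gives $L(\gamma_npz^np)\ge\ell n/2$.
These are the three conditions of Proposition~\ref{prop:crit}.
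\end{proof}

\begin{remark}
We have stated~(iii) as it is drawn in~\cite[Fig.~4]{D} and used in the proof there.
The text of the arXiv version has, evidently by misprint, $[a,1]\times[0,1]$ for the last rectangle
and $a\le t\le s\le a$ for the last triangle.
Read literally, that condition implies ours, so Theorem~\ref{thm:main} covers both readings.
\end{remark}

\begin{remark}
Because no exact formula for the moments of $z^n$ is needed, condition~(ii) can be weakened to
$rm_J\le\eta\le r'm_J$ on the same triangle, where $J=[c,d]$ and $0<r\le r'<\infty$.
Indeed, take $\Dc$--circular operators $z'$ and $z''$ with measures $rm_J$ and $\eta-rm_J$ that are
$*$--free over $\Dc$ in some tracial von Neumann algebra (see~\cite{Sp,Sh} for their existence).
Cumulants of free variables add~\cite[Thm.~4.1.7]{Sp}, so $z'+\lambda z''$ is $\Dc$--circular with
measure $\eta$ whenever $|\lambda|=1$.
Lemma~\ref{lem:sub}, with $F(\lambda)=\gamma(\chi_J(z'+\lambda z'')\chi_J)^n$, now
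transfers~\eqref{eq:lower} from $z'$ to $z$.
The proof of Theorem~\ref{thm:main} then goes through, with $K=2e^3r'/r$ in
Proposition~\ref{prop:crit}.
\end{remark}

\end{document}
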